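\documentclass[12pt]{article}
\usepackage{amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title{A short proof that orientations need not attain the local chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local chromatic number of a graph is the least $k$ for which some proper
coloring puts at most $k$ colors on every closed neighborhood. In the directed
version only closed outneighborhoods are restricted. Simonyi, Tardos, and
Zsb\'an proved that there is a graph whose local chromatic number exceeds the
directed local chromatic number of each of its orientations. Their proof rests
on a classification of the local colorings of certain universal graphs. We give
a short, self-contained proof in which one application of the pigeonhole
principle replaces this classification. The same idea shows that the gap can be
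arbitrarily large, settling a problem left open in their paper.
\end{abstract}

\section{Introduction}

A {\em local $k$-coloring} of a graph is a proper vertex coloring, with any
number of colors, in which each closed neighborhood $\{v\}\cup N(v)$ contains
at most $k$ colors. The least $k$ for which $G$ has such a coloring is its
{\em local chromatic number} $\psi(G)$, introduced in \cite{EFHKRS}. It never
exceeds the chromatic number $\chi(G)$. All graphs in this paper are finite.

The {\em directed local chromatic number} $\psi_d(D)$ of a digraph $D$ comes
from \cite{KPS}. Here the coloring must still be proper on the underlying graph,
but the bound $k$ applies only to the closed outneighborhoods
$\{v\}\cup N_+(v)$. An {\em orientation} of $G$ gives each edge exactly one
direction, and we write
$$\psi_{d,\max}(G):=\max\{\psi_d(\vec G):
\vec G \mbox{ is an orientation of } G\}.$$
Clearly $\psi_{d,\max}(G)\le\psi(G)$. Simonyi and Tardos \cite{ST} asked whether
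equality always holds. (For the minimum over orientations, see \cite{ST} and the
more recent paper \cite{AS}.)

The question was answered in the negative by Simonyi, Tardos, and Zsb\'an
\cite[Theorem 1]{STZ}, and this is the theorem we reprove. Their paper also has
separate results on the fractional parameters, which we do not consider. Their
example is the universal graph $U(5,3)$ of \cite{EFHKRS} with a triangle attached
at three carefully chosen vertices. Most of the work goes into showing that
$U(5,3)$ has only one local $3$-coloring up to renaming the colors. This in turn
is deduced from a description of all local $3$-colorings of $U(4,3)$.

We keep two ideas from \cite{STZ}: attaching a triangle to a locally
$3$-colorable graph, and coloring that triangle according to the direction of
one of its edges. The difference is that we attach triangles by only two of
their vertices, and we do so at {\em every} pair of vertices of the base graph.
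Then we need not know what the colorings of the base graph look like, only that
they use at least six colors. Adding a gadget in all possible positions is a
familiar device, used for example in Zykov's construction \cite{Zyk}. The price
of the shorter proof is a much larger graph than the $33$-vertex example
of \cite{STZ}.

Section~\ref{one} contains the complete proof. In Section~\ref{large} we replace
triangles by larger cliques and show that $\psi(G)-\psi_{d,\max}(G)$ is
unbounded. Whether this difference can exceed $1$ was left open in \cite{STZ},
and we are not aware of an earlier solution.

\section{Separating the oriented and undirected values}\label{one}

We prove the theorem with the same values of the two parameters as in the
original example.

\begin{thm}\label{main} {\rm (\cite{STZ})}
There is a graph $G$ with $\psi_{d,\max}(G)=3$ and $\psi(G)=4$.
\end{thm}

The base graph is supplied by the following well-known fact. We include its
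standard proof, which uses the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lem}\label{base} {\rm (\cite{EFHKRS})}
For every positive integer $m$ there is a graph $H$ with $\psi(H)\le3$ and
$\chi(H)>m$.
\end{lem}

\proof
Let $n>2^{2^m}$. The vertices of $H$ are the integer triples $(a,b,c)$ with
$1\le a<b<c\le n$, and we join $(a,b,c)$ to $(b,c,d)$ whenever $a<b<c<d$.
Coloring each triple by its middle element is a local $3$-coloring, as the
neighbors of $(a,b,c)$ get color $a$ or $c$.

Given any coloring $f$ of $H$ with $m$ colors, put
$$A(a,b)=\{f(a,b,c): b<c\le n\},\qquad B(a)=\{A(a,b): a<b\le n\}.$$
By the choice of $n$ we have $B(a)=B(b)$ for some $a<b$. Hence $A(a,b)=A(b,c)$
for some $c>b$, and hence $f(a,b,c)=f(b,c,d)$ for some $d>c$. So $f$ is not
proper.
\hfill$\Box$

\medskip
We say that a vertex {\em sees} a color if one of its neighbors has that color.

\medskip\par\noindent
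{\bf Proof of Theorem \ref{main}.}
By Lemma~\ref{base} there is a graph $H$ with $\chi(H)\ge6$ that has a local
$3$-coloring $g$. For every pair $\{p,q\}$ of distinct vertices of $H$, add a
triangle on three new vertices $x,y,z$, together with the edges $\{p,x\}$ and
$\{q,y\}$. Call the resulting graph $G$.

\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(180,62)
\put(0,16){\line(1,0){180}}
\put(60,16){\line(1,1){30}}
\put(120,16){\line(-1,1){30}}
\multiput(0,16)(60,0){4}{\circle*{4}}
\put(90,46){\circle*{4}}
\put(-3,3){$p$}\put(57,3){$x$}\put(117,3){$y$}\put(177,3){$q$}
\put(87,52){$z$}
\end{picture}
\end{center}

Suppose that $G$ has a local $3$-coloring $f$. Choose six vertices of $H$ with
distinct colors under $f$. Each of them sees at most two colors in $G$. Since
$6\cdot2<{6\choose2}$, there are two of them, $p$ and $q$, neither of which sees
the color of the other.

Consider the triangle $xyz$ attached to this pair. The closed neighborhood
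$\{p,x,y,z\}$ of $x$ has only three colors, so $f(p)$ occurs on the triangle. It
does not occur on $x$, which is adjacent to $p$, or on $y$, since $q$ does not
see $f(p)$. Thus $f(z)=f(p)$. By symmetry $f(z)=f(q)$, a contradiction. This
proves $\psi(G)\ge4$.

\medskip
Now fix an orientation of $G$. We extend $g$ to $G$. For each $p\in V(H)$ fix a
set $L(p)$ of two colors, both different from $g(p)$, that includes all colors
$p$ sees in $H$ under $g$. Consider an added triangle. By symmetry we may name
its vertices, and those of its pair, so that the edge $\{x,y\}$ is directed from
$x$ to $y$. Choose distinct colors $g(x)\in L(p)$ and $g(y)\in L(q)$. If
$g(y)\ne g(p)$, put $g(z)=g(p)$. Otherwise give $z$ any color other than $g(x)$
and $g(y)$.

Doing this for every triangle gives a proper coloring of $G$. Each $p\in V(H)$
still sees only colors from $L(p)$. Each $x$ has just three colors in its closed
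neighborhood, since $g(p)$ occurs on its triangle. Each $y$ and each $z$ has
outdegree at most two. Therefore $\psi_{d,\max}(G)\le3$.

Both bounds are exact. The coloring just constructed is a local $4$-coloring, as
the new vertices have degree at most three, and any orientation with a
transitive triangle has $\psi_d\ge3$.
\hfill$\Box$

\section{Arbitrarily large gaps}\label{large}

In the proof above both $x$ and $y$ need $z$ to repeat the color of their
neighbor in $H$, while in an orientation at most one of them does. In a large
clique we can make many vertices compete in this way, and again only a few of
them remain in competition once the edges are oriented.

\begin{thm}\label{gap}
For every integer $r\ge2$ there is a graph $G$ with
$$\psi_{d,\max}(G)\le 4r^2+1\qquad\mbox{and}\qquad\psi(G)\ge4r^2+1+r.$$
\end{thm}

\proof
Put $t=2r^2$, $s=t+1$ and $k=s+t=4r^2+1$. By Lemma~\ref{base} there is a graph
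$H$ with $\chi(H)\ge4krs$ that has a local $3$-coloring $g$. For every sequence
$P_1,\dots,P_s$ of pairwise disjoint $r$-element subsets of $V(H)$, add a clique
$$K=\{x_1,\dots,x_s,z_1,\dots,z_t\}$$
of $k$ new vertices, and join $x_i$ to all vertices of $P_i$ for $1\le i\le s$.
Call the resulting graph $G$.

Suppose that $G$ has a local $(k+r-1)$-coloring $f$. Then each vertex sees fewer
than $2k$ colors. Choose $4krs$ vertices of $H$ with distinct colors under $f$,
and define an auxiliary graph on them by joining two if one sees the color of
the other in $G$. Any nonempty set $U$ of these vertices spans fewer than
$2k|U|$ auxiliary edges, so it has a vertex with fewer than $4k$ auxiliary
neighbors in $U$. Repeatedly select such a vertex of the remaining set and
delete it together with these neighbors. Each step deletes at most $4k$
vertices, so we can select a set $P$ of $rs$ vertices. By this choice and
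because $f$ is proper, no vertex of $P$ sees any color of $f(P)$.

Split $P$ into $r$-element sets $P_1,\dots,P_s$ and consider the corresponding
clique $K$. No $x_j$ has its color in $f(P)$, since it has a neighbor in $P$.
The $s$ sets $f(P_i)$ are pairwise disjoint, and there are only $t<s$ vertices
$z_j$. Hence some $f(P_i)$ is disjoint from $f(K)$. The closed neighborhood
$K\cup P_i$ of $x_i$ then has $k+r$ colors, a contradiction. This proves
$\psi(G)\ge k+r$.

\medskip
Now fix an orientation of $G$. Keep the coloring $g$ on $H$, take $s$ new colors
$\alpha_1,\dots,\alpha_s$, and give color $\alpha_i$ to the vertex $x_i$ of
every added clique. The closed neighborhood of a vertex of $H$ then has at most
$3+s\le k$ colors.

Consider an added clique $K$, and call $x_i$ {\em exceptional} if it has fewer
than $r$ inneighbors in $K$. If there are $h$ exceptional vertices, counting the
arcs between them gives ${h\choose2}\le h(r-1)$, so $h<2r$. The sets $P_i$
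belonging to exceptional vertices therefore carry at most $2r^2=t$ colors
altogether. Give $z_1,\dots,z_t$ distinct colors that include all of these and
none of $\alpha_1,\dots,\alpha_s$.

Doing this for every added clique gives a proper coloring of $G$. The closed
neighborhood of a vertex $z_j$, or of an exceptional $x_i$, contains only the
$k$ colors of its clique. For any other $x_i$, at least $r$ of the $k+r$
vertices of the closed neighborhood are inneighbors, so the closed
outneighborhood has at most $k$ vertices. Thus $\psi_{d,\max}(G)\le k$.
\hfill$\Box$

\medskip\par\noindent
{\bf Remark.} In Theorem~\ref{gap} both parameters grow with $r$. We do not know
whether $\psi(G)$ is bounded by a function of $\psi_{d,\max}(G)$.
\hfill$\diamond$

\end{document}
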